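\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal rates for the wavelet estimation of the Hurst eigenvalues of $n$-variate operator fractional Brownian motion}
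\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a wavelet estimator of the real parts of the Hurst eigenvalues of $n$-variate operator fractional Brownian motion (OFBM) that is asymptotically normal at the rate $\sqrt\nu$, given $\nu$ discrete time measurements. This holds for every proper OFBM whose Hurst eigenvalues have real parts in $(0,1)$. The eigenvalues may be repeated or complex, the Hurst matrix need be neither diagonalizable nor identifiable, and the process need not be time reversible. We also determine the minimax rate. It is $\nu^{-1/(2n)}$ on large compact parameter sets, and $\nu^{-1/(2m)}$ near a Hurst matrix with real spectrum and largest multiplicity $m$. The asymptotically normal estimator attains these rates up to a factor that diverges as slowly as one wishes, and no root-$\nu$ consistent estimator can avoid such a factor when $m\ge2$. The main tool is a sharp perturbation bound for the real parts of the eigenvalues of a matrix $H$ in terms of the function $a\mapsto a^H\Sigma a^{H^*}$.
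\end{abstract}

\section{Introduction}

Let $B_H=\{B_H(t)\}_{t\in\bbR}$ be a stochastically continuous Gaussian process with values in $\bbR^n$ and stationary increments. It is called an operator fractional Brownian motion (OFBM) when, for some real Hurst matrix $H$,
\begin{equation}\label{e:oss}
\{B_H(ct)\}_{t\in\bbR}\stackrel{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\bbR},\qquad c>0,
\end{equation}
where $c^H=\exp(H\log c)$. The scaling exponents of the process are the ordered real parts
\[
r_1(H)\le\dots\le r_n(H)
\]
of the eigenvalues of $H$, listed with algebraic multiplicity. Our subject is the estimation of the vector $r(H)$ they form. Two things make this problem irregular. First, one process may satisfy \eqref{e:oss} for many matrices $H$ (Didier and Pipiras (2012)). For standard Brownian motion, any skew-symmetric matrix can be added to $I/2$. Second, $r$ is not a Lipschitz function near a matrix with repeated eigenvalues.

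Abry and Didier (2018a, 2018b) estimate $r(H)$ from the eigenvalues of sample wavelet variance matrices, in dimension 2 and in general dimension, respectively. The second paper regresses the wavelet log-eigenvalues on the octave, at coarse scales $a(\nu)2^j$. Its main result is the asymptotic normality of this regression for time reversible OFBM with real and simple Hurst eigenvalues. One case with a scalar Hurst matrix is also covered, and general multiplicities are left open. The rate is $\sqrt{\nu/a(\nu)}$ under the constraint $\nu/a(\nu)^{1+2\varpi}\to0$, where $\varpi<1$ is at most the smallest positive gap between Hurst eigenvalues. The rate is therefore
\begin{equation}\label{e:oldrate}
o\big(\nu^{\varpi/(1+2\varpi)}\big),
\end{equation}
which is $o(\nu^{1/12})$ when two eigenvalues differ by $0.1$.

The method was later carried to high-dimensional noisy measurements by Abry, Boniece, Didier and Wendt (2023, 2024), and given a bias correction by Lucas et al.\ (2024). These papers assume a diagonalizable Hurst matrix with real eigenvalues. Repeated eigenvalues are allowed, but asymptotic normality then rests on an additional condition, such as distinctness of the rescaled limits of the corresponding wavelet eigenvalues (Lucas et al.\ (2024), Theorem IV.2). The rate for the regression is still of the form \eqref{e:oldrate}. Root-$\nu$ theory is available in smooth identifiable submodels, through Whittle's method (Hosoya (1997), Tsai et al.\ (2018)) or, in dimension 2, through nonlinear wavelet regression (Frecon et al.\ (2016)). See also Abry, Didier and Li (2019) on demixing independent components. As far as we know, no limit law was available for arbitrary OFBM, and the minimax rate was unknown.

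In this paper we settle both questions. We fit the matrix power law $a^H\Sigma a^{H^*}$ to the wavelet variances at finitely many fixed scales, with a small ridge penalty, and then average those real parts of the fitted eigenvalues that lie close together. The results are as follows.
\begin{itemize}
\item[$(i)$] The estimator is asymptotically normal at the rate $\sqrt\nu$ for every proper OFBM with $r(H)\in(0,1)^n$ (Theorem \ref{t:normal}).
\item[$(ii)$] The minimax rate is $\nu^{-1/(2n)}$, and locally $\nu^{-1/(2m)}$ near a real spectrum with largest multiplicity $m$ (Corollary \ref{c:minimax}). The estimator adapts to $m$.
\item[$(iii)$] A change of estimator is needed for $(i)$. Wavelet eigenvalue regression can be inconsistent when the eigenvalues are complex, and its error can be of order $1/\log\nu$ under a Jordan block (Proposition \ref{p:old}).
\end{itemize}

Fitting the whole wavelet spectrum is the idea of Frecon et al.\ (2016). The use of dilated discrete filters, which scale exactly, goes back to Istas and Lang (1997) and Coeurjolly (2001). A similar contrast between pointwise and minimax rates is known for finite mixtures (Heinrich and Kahn (2018)). The principal new ingredient is the deterministic Theorem \ref{t:stable}. The classical bounds of Ostrowski and Elsner give the H\"older exponent $1/n$ for the eigenvalues of two close matrices (Bhatia (1997), chapter VIII). We obtain the same exponent for the real parts when only the two matrix power laws are close, although the matrices themselves may be far apart.

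Section \ref{s:prelim} sets up the model and the estimator. Sections \ref{s:fixed} and \ref{s:minimax} state the pointwise and the minimax theory, and Section \ref{s:old} concerns wavelet eigenvalue regression. Proofs and auxiliary lemmas are collected in the appendices.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and background}

We write $M(n,\bbR)$, $\cS(n)$ and $\mathfrak{so}(n)$ for the real, the real symmetric and the real skew-symmetric $n\times n$ matrices, and we set $\sym X=(X+X^*)/2$ and $[X,Y]=XY-YX$. The Euclidean norm of a vector is $|\cdot|$. The Frobenius norm of a matrix, or of a tuple of matrices, is $\|\cdot\|$. Inequalities between Hermitian matrices are meant in the sense of quadratic forms. Constants $C$ may change from line to line, and $x\asymp y$ means that $x\le Cy$ and $y\le Cx$. The largest number of equal entries of $r(H)$ is denoted by $m(H)$.

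By Theorem 3.1 in Didier and Pipiras (2011), an OFBM with $r(H)\in(0,1)^n$ is centered and has covariance
\begin{equation}\label{e:cov}
\bbE B_H(s)B_H(t)^*=\int_\bbR(e^{\ii sx}-1)(e^{-\ii tx}-1)f(x)\,dx,
\end{equation}
where, for some Hermitian matrix $\Xi\ge0$,
\begin{equation}\label{e:f}
f(x)=x^{-1}x^{-H}\,\Xi\,x^{-H^*},\qquad f(-x)=\overline{f(x)},\qquad x>0.
\end{equation}
Conversely, every such pair $(H,\Xi)$ defines a Gaussian process with stationary increments that satisfies \eqref{e:oss}. The process is time reversible when $\Xi$ is real.

\subsection{Assumptions and definitions}

We impose one condition on the process.

\medskip
\noindent{\sc Assumption (OFBM)}: $r(H)\in(0,1)^n$, and $B_H$ is proper, i.e., $\bbE B_H(1)B_H(1)^*$ is nonsingular.
\medskip

Let $\Theta$ be the set of all $\theta=(H,\Xi)$ satisfying (OFBM). The data are $B_H(1),\dots,B_H(\nu)$, and $\bbP_\theta$ denotes their law. The statistician chooses a filter, a set of scales and a penalty, subject to the following standing conditions.

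\medskip
\noindent{\sc Assumption (W1)}: the real filter $(\psi_0,\dots,\psi_p)$ satisfies $\psi_0\psi_p\ne0$ and $\sum_l\psi_l=\sum_ll\psi_l=0$.

\medskip
\noindent{\sc Assumption (W2)}: $\cA$ is a finite set of positive integers containing $\{2^i3^j:0\le i,j<n(n+1)\}$.

\medskip
\noindent{\sc Assumption (W3)}: $\rho_\nu=b_\nu/\nu$, where $b_\nu\ge1$ and $b_\nu=o(\sqrt\nu)$.
\medskip

For instance, (W1) holds for $(1,-2,1)$ and for any Daubechies high-pass filter with at least two vanishing moments. Condition (W2) rules out aliasing by arbitrarily large imaginary parts. Much smaller scales suffice when a bound on $H$ is known (Remark \ref{r:scales}).

\begin{definition}
For $a\in\cA$ and $K=\nu-p\max\cA\ge1$, the wavelet coefficients and the sample wavelet variance are
\[
D(a,k)=\sum_{l=0}^p\psi_lB_H(k+al),\qquad W(a)=\frac1K\sum_{k=1}^KD(a,k)D(a,k)^*.
\]
We write $W=(W(a))_{a\in\cA}$ and $\Sigma=\bbE W(1)$.
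\end{definition}

For $G\in M(n,\bbR)$ and $S\in\cS(n)$, put
\[
\mu(G,S)=\big(a^GSa^{G^*}\big)_{a\in\cA}.
\]
By \eqref{e:oss} and the stationarity of the increments, $\bbE W=\mu(H,\Sigma)$ exactly. Lemma \ref{l:W} shows that $\Sigma>0$ and that
\begin{equation}\label{e:Z}
\sqrt\nu\,(W-\bbE W)\stackrel d\to Z,
\end{equation}
where $Z$ is a centered, nondegenerate Gaussian vector in $\cS(n)^{\cA}$.

\begin{definition}\label{d:est}
Let $(\widehat H,\widehat\Sigma)$ be a measurable minimizer of
\begin{equation}\label{e:crit}
\|W-\mu(G,S)\|^2+\rho_\nu\|G\|^2,\qquad (G,S)\in M(n,\bbR)\times\cS(n).
\end{equation}
Call a set $\cI\subseteq\{1,\dots,n\}$ of consecutive indices \emph{tight} if
\[
\max_{q\in\cI}r_q(\widehat H)-\min_{q\in\cI}r_q(\widehat H)\le\rho_\nu^{1/(2|\cI|)}.
\]
Let $\cI_q$ be the longest tight set containing $q$, the leftmost one in case of a tie. The estimator $\widehat r=(\widehat r_1,\dots,\widehat r_n)$ is
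\[
\widehat r_q=\frac1{|\cI_q|}\sum_{q'\in\cI_q}r_{q'}(\widehat H).
\]
\end{definition}

Minimizers exist because \eqref{e:crit} is continuous and, as $1\in\cA$, coercive.

\section{Asymptotic theory: fixed parameter}\label{s:fixed}

We first describe the limit. Fix $\theta\in\Theta$, let $F(t)=e^{tH}\Sigma e^{tH^*}$, and set
\[
\fs=\{X\in M(n,\bbR):XF(t)+F(t)X^*=0\text{ for all }t\in\bbR\}.
\]
By Lemma \ref{l:lin}, the matrices that fit $\bbE W$ exactly form the affine space $H+\fs$. Let $H^\dagger\in\fs^\perp$ be its element of least norm. Let $J$ be the differential at the origin of
\[
\fs^\perp\times\cS(n)\ni(Y,S)\mapsto\mu(H^\dagger+Y,\Sigma+S).
\]
It turns out to be injective. Denote by $Y_\infty\in\fs^\perp$ the first component of the Gaussian vector $(J^*J)^{-1}J^*Z$. A \emph{block} is a maximal set $\cI$ of indices on which $r_q(H)$ is constant. Let $P_\cI$ be the spectral projection of $H^\dagger$ for the eigenvalues whose real part is that constant.

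\begin{theorem}\label{t:normal}
Suppose that $b_\nu\to\infty$. For every OFBM satisfying (OFBM), the following hold as $\nu\to\infty$.
\begin{itemize}
\item[$(i)$] With probability tending to 1, each $\cI_q$ is the block $\cI(q)$ containing $q$.
\item[$(ii)$] We have
\begin{equation}\label{e:clt}
\sqrt\nu\,\big(\widehat r-r(H)\big)\stackrel d\to\Big(\frac{\tr(P_{\cI(q)}Y_\infty)}{|\cI(q)|}\Big)_{q=1,\dots,n}.
\end{equation}
The limit is centered Gaussian, and the rank of its covariance matrix is the number of blocks.
\item[$(iii)$] If $\fs=\{0\}$, then also $\sqrt\nu\,(\widehat H-H)\stackrel d\to Y_\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Part $(iii)$ applies whenever the Hurst eigenvalues are real and simple. To see this, change coordinates so that $\Sigma=I$, and let $X\in\fs$. Then $e^{-tH}Xe^{tH}$ is skew-symmetric for all $t$, so its squared norm is the constant $-\tr X^2$. This forces $X$ to be diagonal in an eigenbasis of $H$. A skew-symmetric matrix with real eigenvalues is zero. Thus, in the main setting of Abry and Didier (2018b), the Hurst eigenvectors are also estimated at the rate $\sqrt\nu$, whether or not they are orthogonal.
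\end{remark}

\section{Asymptotic theory: minimax rates}\label{s:minimax}

The convergence in \eqref{e:clt} is not uniform in $\theta$. Uniform bounds cannot be read off from the error of $\widehat H$ either, since the dimension of $\fs$ jumps as $\theta$ varies. We bound the error of $r(\widehat H)$ directly, by means of the next result.

\begin{theorem}\label{t:stable}
Let $1\le m\le n$. Let $\cK$ be a compact set of pairs $(H,\Sigma)\in M(n,\bbR)\times\cS(n)$ with $\Sigma>0$ and $m(H)\le m$, and let $\mathcal B\subseteq M(n,\bbR)\times\cS(n)$ be bounded. There is a constant $C$ such that
\begin{equation}\label{e:stable}
|r(G)-r(H)|\le C\,\|\mu(G,S)-\mu(H,\Sigma)\|^{1/m},\qquad (H,\Sigma)\in\cK,\quad(G,S)\in\mathcal B.
\end{equation}
\end{theorem}

For $m=n$ the theorem places no restriction on the spectrum. It leads to the following upper bound.

\begin{theorem}\label{t:upper}
Let $\cK\subseteq\Theta$ be compact, and let $m$ be the maximum of $m(H)$ over $\cK$. Then
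\[
\lim_{c\to\infty}\ \limsup_{\nu\to\infty}\ \sup_{\theta\in\cK}\bbP_\theta\Big(|\widehat r-r(H)|>c\,(b_\nu/\nu)^{1/(2m)}\Big)=0.
\]
\end{theorem}

The lower bound holds for arbitrary estimators $T_\nu$, i.e., measurable functions of the data.

\begin{theorem}\label{t:lower}
Let $\theta_0=(H_0,\Xi_0)\in\Theta$, where $H_0$ has a real eigenvalue of algebraic multiplicity $m$. Let $\mathcal U$ be any neighborhood of $\theta_0$ in $\Theta$.
\begin{itemize}
\item[$(i)$] For some $c>0$,
\[
\liminf_{\nu\to\infty}\ \inf_{T_\nu}\ \sup_{\theta\in\mathcal U}\bbP_\theta\big(|T_\nu-r(H)|\ge c\,\nu^{-1/(2m)}\big)\ge\frac14.
\]
\item[$(ii)$] If $\nu^{1/(2m)}(T_\nu-r(H))\to0$ in $\bbP_\theta$-probability for each $\theta\in\mathcal U$, then, for every $c>0$,
\[
\lim_{\nu\to\infty}\ \sup_{\theta\in\mathcal U}\bbP_\theta\big(|T_\nu-r(H)|\ge c\,\nu^{-1/(2m)}\big)=1.
\]
\end{itemize}
\end{theorem}

We call $v_\nu$ the minimax rate on a parameter set if the error of some estimator is $O_P(v_\nu)$ uniformly on the set, and that of no estimator is $o_P(v_\nu)$ uniformly on the set. Since $m(H)$ is upper semicontinuous, Theorems \ref{t:upper} and \ref{t:lower} combine as follows.

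\begin{corollary}\label{c:minimax}
The minimax rate for $r(H)$ is
\begin{itemize}
\item[$(i)$] $\nu^{-1/(2n)}$ on every compact subset of $\Theta$ that contains a neighborhood of a point with scalar Hurst matrix, such as standard Brownian motion;
\item[$(ii)$] $\nu^{-1/(2m(H_0))}$ on all small enough compact neighborhoods of a point $(H_0,\Xi_0)$ such that $H_0$ has real spectrum.
\end{itemize}
In both cases it is attained by $\widehat r$ with $b_\nu=1$.
\end{corollary}

\begin{remark}
If $b_\nu$ diverges slowly, then $\widehat r$ is asymptotically normal everywhere and misses the minimax rate by at most the factor $b_\nu^{1/(2m)}$. For $m\ge2$, Theorem \ref{t:lower}$(ii)$ shows that every pointwise root-$\nu$ consistent estimator must lose a divergent factor. Moreover, the slow rate is not caused by the generality of the model. The lower bound $\nu^{-1/(2n)}$ persists among time reversible OFBMs with real and simple Hurst eigenvalues (Remark \ref{r:simple}).
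\end{remark}

\section{Comparison with wavelet eigenvalue regression}\label{s:old}

In this section we adopt the continuous time setting of Abry and Didier (2018b). Take a wavelet satisfying their assumptions, and let $W^c(a2^j)$ be their sample wavelet variance, an average of $\nu/(a2^j)$ terms. With $\lambda_q$ denoting the $q$-th smallest eigenvalue, their estimator is
\[
\widetilde h_q=\frac12\sum_{j=j_1}^{j_2}w_j\log_2\lambda_q\big(W^c(a(\nu)2^j)\big),\qquad\sum_jw_j=0,\quad\sum_jjw_j=1.
\]

\begin{proposition}\label{p:old}
Let $n=2$ and $\Xi=I$. Fix the wavelet, the octaves, the weights and $h,\alpha\in(0,1)$, and let $a(\nu)=2^{\lfloor\alpha\log_2\nu\rfloor}$.
\begin{itemize}
\item[$(i)$] There is a Hurst matrix with eigenvalues $h\pm\ii\omega$ for which $\widetilde h_2$ does not converge to $h$ in probability.
\item[$(ii)$] If $H$ is a Jordan block with eigenvalue $h$, then $(\widetilde h_2-h)\log a(\nu)\stackrel P\to1$.
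\end{itemize}
\end{proposition}

By $(i)$, the consistency of the regression, announced for all time reversible OFBMs in the arXiv version of that paper, requires an additional hypothesis. Theorem 3.1 there, on a single log-eigenvalue divided by $2\log a(\nu)$, is not affected.

\section{Conclusion}

The scaling exponents of any OFBM satisfying (OFBM) can be estimated from discrete measurements with Gaussian errors of order $\nu^{-1/2}$. Their multiplicities are recovered at the same time. Repeated eigenvalues do have a cost, but it appears only in the uniform rate.

Some questions remain. We do not claim that the variance in \eqref{e:clt} is the smallest possible. When $m(H_0)$ is attained only with the help of nonreal eigenvalues, Theorem \ref{t:upper} gives a local upper bound that we do not match. Finally, our method uses exact self-similarity and the global minimization of a nonconvex function. Coarse scale eigenanalysis needs neither, so it would be useful to have a version that is fast and robust to additive noise.

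\appendix

\section{Proofs}

We begin with Theorem \ref{t:stable}, on which the results about $\widehat r$ depend.

\subsection{Stability of the real parts}

For $M\in GL(n,\bbR)$ and $L\in M(n,\bbR)$, put
\[
\cT_ML=MLM^{-1},\qquad N_M(L)=\sum_{j=0}^{n^2-1}\|\sym(\cT_M^jL)\|.
\]
Then $N_M$ is a seminorm and $|\tr L|\le\sqrt n\,N_M(L)$. By the Cayley--Hamilton theorem for $\cT_M$,
\begin{equation}\label{e:CH}
N_M(\cT_ML)\le C\,N_M(L),
\end{equation}
uniformly for $M$ in compact sets. Order the eigenvalues of $M$ so that $|z_1|\le\dots\le|z_n|$, and let $\gamma_k(M)=\log|z_{k+1}/z_k|$ for $1\le k<n$. If $\gamma_k(M)>0$, let $P_k(M)$ be the spectral projection for $z_1,\dots,z_k$, which is a real matrix. The next statement is the infinitesimal form of Theorem \ref{t:stable}.

\begin{proposition}\label{p:key}
Let $\cK\subseteq GL(n,\bbR)$ be compact. Suppose that no $M\in\cK$ has more than $m$ eigenvalues of the same modulus, counted with multiplicity. There is a constant $C$ such that
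\begin{equation}\label{e:key}
|\tr(P_k(M)L)|\le C\gamma^{1-m}N_M(L)
\end{equation}
whenever $M\in\cK$, $L\in M(n,\bbR)$, $1\le k<n$ and $0<\gamma\le\min\{1,\gamma_k(M)\}$.
\end{proposition}

The idea is to replace $M$ by a power $M^\Lambda$, which multiplies the gap by $\Lambda$. We show that, in suitable coordinates, this multiplies the seminorm by at most $C\Lambda^{n-1}$. A Jordan block of size $\tau$ contributes $\Lambda^{\tau-1}$ to this factor, and approximate rotational symmetries contribute at most $\Lambda^{n-\tau}$.

\begin{proof}
Call the assertion $(n,m)$. The assertion $(1,1)$ is vacuous.

\medskip
\noindent\emph{Step 1: if $(n',n')$ holds for all $n'\le m$, then $(n,m)$ holds for every $n$.}
By compactness, it suffices to treat $M$ near a fixed $M_0\in\cK$. Group the eigenvalues of $M$ according to the distinct moduli $s_1<s_2<\cdots$ of the eigenvalues of $M_0$. Let $E_b$ be the corresponding real spectral projections of $M$. Their ranks are at most $m$.

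The eigenvalues of $\cT_M$ on $E_bM(n,\bbR)E_{b'}$ have moduli close to $s_b/s_{b'}$. Hence $L\mapsto L^\circ:=\sum_bE_bLE_b$ is the Riesz projection of $\cT_M$ for a fixed thin annulus around the unit circle. By the Cayley--Hamilton theorem, the resolvent on the boundary of the annulus is a polynomial in $\cT_M$ of degree less than $n^2$ with bounded coefficients. So the projection is such a polynomial, and its coefficients are real. By \eqref{e:CH}, $N_M(L^\circ)\le CN_M(L)$.

Let the columns of $U_b$ be an orthonormal basis of the range of $E_b$, and put $M_b=U_b^*MU_b$ and $L_b=U_b^*L^\circ U_b$. This range is invariant under $M$ and $L^\circ$. Therefore $\|M_b^{\pm1}\|\le\|M^{\pm1}\|$ and $\cT_{M_b}^jL_b=U_b^*(\cT_M^jL^\circ)U_b$, which gives $N_{M_b}(L_b)\le CN_M(L)$. Since $P_k(M)$ commutes with every $E_b$,
\[
\tr(P_k(M)L)=\tr(P_k(M)L^\circ)=\sum_b\tr\big(U_b^*P_k(M)U_b\,L_b\big).
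\]
Each $U_b^*P_k(M)U_b$ is $0$, $I$, or a projection $P_{k'}(M_b)$ with $\gamma_{k'}(M_b)=\gamma_k(M)$. The hypothesis now yields \eqref{e:key}.

\medskip
It remains to prove $(n,n)$ for $n\ge2$. By induction and Step 1, we may assume $(n,n-1)$.

\medskip
\noindent\emph{Step 2: an extremal sequence.}
Fix $k$. Enlarge $\cK$ to $\cK_R=\{M:\|M\|,\|M^{-1}\|\le R\}$, where $R\ge2^{n+1}\sqrt n$. For small $\gamma>0$, let
\[
\Phi(\gamma)=\sup\{|\tr(P_k(M)L)|:M\in\cK_R,\ \gamma_k(M)\ge\gamma,\ N_M(L)\le1\}.
\]
This function is positive and nonincreasing, and it is finite by $(n,n-1)$. By the Tarski--Seidenberg theorem, it is a semialgebraic function of $e^\gamma$. A positive semialgebraic function of one variable has a Puiseux expansion at an endpoint (see Bochnak et al.\ (1998) for these facts). Hence
\begin{equation}\label{e:puiseux}
\Phi(\gamma)\sim c\,\gamma^{-\chi},\qquad\gamma\downarrow0,
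\end{equation}
for some $c>0$ and $\chi\ge0$. We must show that $\chi\le n-1$.

Choose $\varepsilon_i\downarrow0$ and pairs $(M_i,L_i)$, admissible for $\Phi(\varepsilon_i)$, with $|\tr(P_k(M_i)L_i)|\ge\Phi(\varepsilon_i)/2$. We pass to subsequences freely, so let $M_i\to M$. If the eigenvalues of $M$ do not all have the same modulus, then $(n,n-1)$ applies near $M$ and $\chi\le n-2$. Otherwise, divide all these matrices by the common modulus, which changes none of $N$, $P_k$ and $\gamma_k$. We may thus assume that the spectrum of $M$ lies on the unit circle. Let $\tau$ be the size of the largest complex Jordan block of $M$, and write $\cT_i=\cT_{M_i}$ and $\cT=\cT_M$.

\medskip
\noindent\emph{Step 3: approximate symmetries.}
We claim that, after orthogonal changes of coordinates, there are matrices $R_0,R_1,\dots$ such that, for all $j\ge0$,
\begin{equation}\label{e:R}
\lim_{i\to\infty}\sym(\cT_i^jL_i)=\sym\sum_{u=0}^j\cT^{j-u}R_u,\qquad\sum_{u=0}^j\|R_u\|\le C(1+j)^{n-\tau}.
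\end{equation}

Let $Q_{j,i}=(M_i^j)^*M_i^j$. We have $2(M_i^j)^*\sym(\cT_i^jL)M_i^j=Q_{j,i}L+L^*Q_{j,i}$ and $Q_{0,i}=I$. So, uniformly in $i$ and $L$,
\[
N_{M_i}(L)\asymp\|\sym L\|+\sum_{j=0}^{n^2-1}\big\|[L-\sym L,\,Q_{j,i}]\big\|.
\]
Apply Lemma \ref{l:chain} to the group $O(n)$ and the tuples $(Q_{j,i})_{0\le j<n^2}$, and conjugate $(M_i,L_i)$ by the orthogonal matrices it provides. This preserves $N$, $\gamma_k$ and the trace. Along a subsequence, it replaces $M$ by an orthogonal conjugate. We obtain spaces $\mathfrak{so}(n)\supseteq\fg_0\supsetneq\dots\supsetneq\fg_\ell$ with
\begin{equation}\label{e:ell}
\ell\le\max_{v\in\bbR^n}\dim\fg_0v,
\end{equation}
and positive weights with $\eta_{0,i}=1$ and $\eta_{s+1,i}/\eta_{s,i}\to0$, such that
\begin{equation}\label{e:weights}
N_{M_i}(L)\asymp\sum_{s=0}^\ell\eta_{s,i}\dist(L,\fg_s)\asymp\sum_{s=0}^\ell\eta_{s,i}\|\pi_sL\|.
\end{equation}
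Here $\pi_s$ is the orthogonal projection onto $\fg_{s-1}\cap\fg_s^\perp$, with $\fg_{-1}=M(n,\bbR)$.

By \eqref{e:CH} and \eqref{e:weights}, $\cT_i$ preserves $\fg_\ell$, and the operators $(\eta_{s,i}/\eta_{t,i})\pi_s\cT_i\pi_t$ are bounded in $i$. We may assume that they converge, to $B_{st}$ say. The ordering of the weights gives
\[
B_{st}=0\quad(s>t),\qquad B_{ss}=\pi_s\cT\pi_s,\qquad\pi_s\cT\pi_t=0\quad(s<t).
\]
In particular, $\cT$ preserves $\fg_0$. It is an isometry there, because $\|X\|^2=-\tr X^2$ for skew-symmetric $X$. Thus $B_{ss}$ is a contraction for $s\ge1$.

Since $N_{M_i}(L_i)\le1$, we may assume that the limits $Z_s(j)=\lim_i\eta_{s,i}\pi_s\cT_i^jL_i$ exist for $j=0$. They then exist for all $j\ge0$, and
\[
Z_s(j+1)=\sum_{t=s}^\ell B_{st}Z_t(j).
\]
Downward induction on $s$ gives $\|Z_s(j)\|\le C(1+j)^{\ell-s}$ for $s\ge1$. Put $R_0=Z_0(0)$ and $R_{j+1}=\sum_{t=1}^\ell B_{0t}Z_t(j)$. Then $\sum_{u\le j}\|R_u\|\le C(1+j)^\ell$. As $\pi_0\cT\pi_0=\pi_0\cT$, we also have $Z_0(j)=\pi_0\sum_{u\le j}\cT^{j-u}R_u$. Since $\sym\circ\,\pi_0=\sym$, claim \eqref{e:R} follows once we know that $\ell\le n-\tau$.

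For $X\in\fg_0$, the matrices $\cT^jX$ are skew-symmetric, so
\begin{equation}\label{e:orth}
\langle M^jv,M^jXv\rangle=\langle M^jv,(\cT^jX)M^jv\rangle=0,\qquad v\in\bbR^n,\quad j\ge0.
\end{equation}
Write the Jordan decomposition as $M=M_{\rm ss}e^V$, with commuting real factors. Here $M_{\rm ss}^j$ is bounded over $j\in\bbZ$, and $V^\tau=0\ne V^{\tau-1}$. Take $v$ with $V^{\tau-1}v\ne0$. The span of $v,Vv,\dots,V^{\tau-1}v$ has dimension $\tau$. Each nonzero vector in it is a multiple of some $y=V^sv+\sum_{t>s}c_tV^tv$ with $s<\tau$, and
\[
\langle M^jv,M^jy\rangle=\frac{j^{2\tau-2-s}}{(\tau-1)!\,(\tau-1-s)!}\Big(|M_{\rm ss}^jV^{\tau-1}v|^2+O(1/j)\Big).
\]
This is positive for large $j$. By \eqref{e:orth}, the span meets $\fg_0v$ only at $0$. Hence $\dim\fg_0v\le n-\tau$ for a dense set of $v$, and so for all $v$ by lower semicontinuity of the rank. Now \eqref{e:ell} proves the claim.

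\medskip
\noindent\emph{Step 4: rescaling.}
Fix an integer $\Lambda\ge2$. In this step, constants do not depend on $\Lambda$. Define
\[
S_i=\Big(\frac1\Lambda\sum_{j=0}^{n\Lambda-1}Q_{j,i}\Big)^{1/2},\qquad|v|_\Lambda^2=\lim_{i\to\infty}|S_iv|^2=\frac1\Lambda\sum_{j=0}^{n\Lambda-1}|M^jv|^2.
\]
For $s\in\bbZ$, the coefficients of the characteristic polynomial of $M^s$ are bounded by the binomial coefficients, and its constant term is $\pm1$. The Cayley--Hamilton theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:rec}
|v|^2\le4^n\sum_{l=1}^n|M^{ls}v|^2.
\end{equation}
Apply \eqref{e:rec} to $M^jv$, with $s=\Lambda$ when $-\Lambda\le j<0$, and with $s=-\Lambda$ when $n\Lambda\le j<(n+1)\Lambda$. Summing over $j$, we get
\begin{equation}\label{e:double}
|M^jv|_\Lambda^2\le(1+2\cdot4^n)|v|_\Lambda^2,\qquad|j|\le\Lambda.
\end{equation}
Averaging \eqref{e:rec} over $0\le s<\Lambda$ gives $|v|^2\le n4^n|v|_\Lambda^2$. On the other hand, $|v|_\Lambda\le C\Lambda^{\tau-1}|v|$. Consequently,
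\begin{equation}\label{e:cond}
|Xv|_\Lambda\le C\Lambda^{\tau-1}\|X\|\,|v|_\Lambda,\qquad X\in M(n,\bbR).
\end{equation}

Set $M_i'=S_iM_i^\Lambda S_i^{-1}$ and $L_i'=S_iL_iS_i^{-1}$. By \eqref{e:double} and the choice of $R$, we have $M_i'\in\cK_R$ for large $i$. Moreover,
\begin{equation}\label{e:renorm}
\gamma_k(M_i')\ge\Lambda\varepsilon_i,\qquad\tr(P_k(M_i')L_i')=\tr(P_k(M_i)L_i).
\end{equation}
To estimate $N_{M_i'}(L_i')$, let $0\le l<n^2$ and $w=l\Lambda$. By \eqref{e:R}, as $i\to\infty$,
\begin{align*}
\big\langle S_iv,(\cT_{M_i'}^lL_i')S_iv\big\rangle&=\frac1\Lambda\sum_{j=0}^{n\Lambda-1}\big\langle M_i^jv,(\cT_i^{w+j}L_i)M_i^jv\big\rangle\\
&\to\sum_{u=0}^{w+n\Lambda-1}\ \frac1\Lambda\sum_{\substack{0\le j<n\Lambda\\ j\ge u-w}}\big\langle M^jv,\,M^jM^{w-u}R_uM^{u-w}v\big\rangle.
\end{align*}
By the Cauchy--Schwarz inequality, the term with index $u$ is at most $|v|_\Lambda\,|M^{w-u}R_uM^{u-w}v|_\Lambda$ in absolute value. Since $|w-u|\le n^2\Lambda$, relations \eqref{e:double} and \eqref{e:cond} bound this by $C\Lambda^{\tau-1}\|R_u\|\,|v|_\Lambda^2$. By \eqref{e:R}, the sum over $u$ is at most $C\Lambda^{n-1}|v|_\Lambda^2$. As $S_i$ converges to an invertible matrix, it follows that $N_{M_i'}(L_i')\le C\Lambda^{n-1}$ for large $i$.

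Together with \eqref{e:renorm}, this gives $\Phi(\varepsilon_i)/2\le C\Lambda^{n-1}\Phi(\Lambda\varepsilon_i)$ for large $i$. By \eqref{e:puiseux}, $\Lambda^\chi\le2C\Lambda^{n-1}$. Letting $\Lambda\to\infty$ shows that $\chi\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $\delta=\|\mu(G,S)-\mu(H,\Sigma)\|$. The left-hand side of \eqref{e:stable} is bounded, so we may assume that $\delta$ is small. Put $L=G-H$, $H_s=H+sL$ and $F_s(t)=e^{tH_s}\Sigma e^{tH_s^*}$ for $0\le s\le1$. The two inequalities in Lemma \ref{l:lin} give $\sup_{|t|\le T}\|LF_0(t)+F_0(t)L^*\|\le C\delta$, and then
\begin{equation}\label{e:segment}
\|\mu(H_s,\Sigma)-\mu(H,\Sigma)\|\le Cs\delta.
\end{equation}
Apply that lemma once more, with base point $(H_s,\Sigma)$, and divide by $s$. We get
\[
\sup_{|t|\le T}\|LF_s(t)+F_s(t)L^*\|\le C\delta,\qquad0\le s\le1.
\]
The matrices $\Sigma^{\pm1/2}$ are uniformly bounded, so we may change coordinates and take $\Sigma=I$. For $M=e^{H_s}$ we then have $2\sym(\cT_M^jL)=M^j\big(LF_s(-j)+F_s(-j)L^*\big)(M^j)^*$. Since $T\ge n^2$, this yields $N_M(L)\le C\delta$.

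Suppose first that $m=n$, so that Proposition \ref{p:key} applies to all the matrices $e^{H_s}$. Let
\[
\sigma_k(s)=\sum_{q\le k}r_q(H_s),\qquad g_k(s)=r_{k+1}(H_s)-r_k(H_s).
\]
Then $\sigma_0=0$ and $|\sigma_n'|=|\tr L|\le C\delta$. Where $g_k(s)>0$, the projection $P=P_k(e^{H_s})$ is smooth in $s$, and $\sigma_k=\tr(PH_s)$. Differentiating $P^2=P$ gives $PP'P=(I-P)P'(I-P)=0$, so $\tr(P'H_s)=0$ and $\sigma_k'=\tr(PL)$. Hence, for $0<\gamma\le1$,
\begin{equation}\label{e:deriv}
|\sigma_k'(s)|\le C\delta\gamma^{1-m}\qquad\text{whenever }g_k(s)\ge\gamma.
\end{equation}

Small gaps are handled by a maximum principle. Consider the continuous function
\[
u(s)=\max_{0\le k\le n}\big\{\sigma_k(0)-\sigma_k(s)-\gamma k(n-k)\big\},\qquad u(0)=0.
\]
If the maximum is attained at some $0<k<n$, the second difference in $k$ is nonpositive there. That is, $g_k(0)-g_k(s)+2\gamma\le0$, and \eqref{e:deriv} applies. So the upper right Dini derivative of $u$ is everywhere at most $C\delta\gamma^{1-m}$. It follows that
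\[
\sigma_k(0)-\sigma_k(1)\le n^2\gamma+C\delta\gamma^{1-m},\qquad0\le k\le n.
\]
Running the segment backwards gives the same bound for $\sigma_k(1)-\sigma_k(0)$. Take $\gamma=\delta^{1/m}$, or let $\gamma\downarrow0$ if $\delta=0$. This proves \eqref{e:stable} for $m=n$.

Now let $m<n$. By compactness, there is $c>0$ such that $r_{q+m}(H)-r_q(H)\ge2c$ on $\cK$ for all $q\le n-m$. By \eqref{e:segment} and the case just proved, $r_{q+m}(H_s)-r_q(H_s)\ge c$ for small $\delta$. The matrices $e^{H_s}$ thus lie in a fixed compact set to which Proposition \ref{p:key} applies with this $m$, and the same argument gives \eqref{e:stable}.
\end{proof}

\subsection{Asymptotic normality and uniform rates}

Write $e_\nu=W-\mu(H,\Sigma)$ and $\widehat\mu=\mu(\widehat H,\widehat\Sigma)$.

\begin{proof}[Proof of Theorem \ref{t:normal}]
Since $F$ is analytic, the seminorm $L\mapsto\sup_{|t|\le T}\|LF(t)+F(t)L^*\|$ has kernel $\fs$. By Lemma \ref{l:lin}, for $(G,S)$ in any bounded set,
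\begin{equation}\label{e:dist}
\|\mu(G,S)-\mu(H,\Sigma)\|\asymp\dist(G-H,\fs)+\|S-\Sigma\|.
\end{equation}
In particular, $J$ is injective. By \eqref{e:dist} and Theorem \ref{t:stable},
\begin{equation}\label{e:fiber}
\mu(H^\dagger+X,\Sigma)=\mu(H,\Sigma),\qquad r(H^\dagger+X)=r(H),\qquad X\in\fs.
\end{equation}

Decompose $\widehat H=H^\dagger+X+Y$ with $X\in\fs$ and $Y\in\fs^\perp$, and let $\vartheta=(Y,\widehat\Sigma-\Sigma)$. Comparing the criterion \eqref{e:crit} with its value at $(H^\dagger,\Sigma)$ gives
\begin{equation}\label{e:basic}
\|W-\widehat\mu\|^2+\rho_\nu\big(\|H^\dagger+Y\|^2+\|X\|^2\big)\le\|e_\nu\|^2+\rho_\nu\|H^\dagger\|^2.
\end{equation}
Since $b_\nu\to\infty$, we have $\|e_\nu\|^2=o_P(\rho_\nu)$. So $\widehat H=O_P(1)$ and $\widehat\mu\to\mu(H,\Sigma)$ in probability. By \eqref{e:dist}, $\vartheta=o_P(1)$. Dividing \eqref{e:basic} by $\rho_\nu$ then shows that $X=o_P(1)$.

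By \eqref{e:fiber} and the smoothness of $\mu$, $\widehat\mu-\mu(H,\Sigma)=(J+o_P(1))\vartheta$. The first order condition for \eqref{e:crit} in the variable $\vartheta$ therefore reads
\[
(J+o_P(1))^*\big(e_\nu-(J+o_P(1))\vartheta\big)=\rho_\nu(H^\dagger+Y,0).
\]
The right-hand side is $o_P(\nu^{-1/2})$ by (W3). Hence $\sqrt\nu\,\vartheta=(J^*J)^{-1}J^*\sqrt\nu\,e_\nu+o_P(1)$, and $\sqrt\nu\,Y\stackrel d\to Y_\infty$ by \eqref{e:Z}. This proves $(iii)$.

We turn to $(i)$. Since $r(\widehat H)\to r(H)$ in probability and $\rho_\nu\to0$, with probability tending to 1 no tight set meets two blocks. Let $\cI$ be a block, let $q\in\cI$, and let $z$ be an eigenvalue of $\widehat H$ with real part $r_q(\widehat H)$. By \eqref{e:fiber},
\[
\prod_{q'=1}^n|r_q(\widehat H)-r_{q'}(H)|\le|\det(zI-H^\dagger-X)|=|\det(zI-\widehat H+Y)-\det(zI-\widehat H)|=O_P(\nu^{-1/2}).
\]
The factors with $q'\notin\cI$ have positive limits. Thus
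\[
r_q(\widehat H)-r_q(H)=O_P\big(\nu^{-1/(2|\cI|)}\big)=o_P\big(\rho_\nu^{1/(2|\cI|)}\big).
\]
So every block is tight with probability tending to 1, which proves $(i)$.

For a block $\cI$, the function $\sigma_\cI(G)=\sum_{q\in\cI}r_q(G)$ is smooth near $H^\dagger$. As in the previous proof, its differential at $H^\dagger$ is $L\mapsto\tr(P_\cI L)$. By \eqref{e:fiber},
\[
\sigma_\cI(\widehat H)-\sigma_\cI(H)=\sigma_\cI(H^\dagger+X+Y)-\sigma_\cI(H^\dagger+X)=\tr(P_\cI Y)+o_P(\nu^{-1/2}).
\]
Together with $(i)$, this gives \eqref{e:clt}. The functionals $L\mapsto\tr(P_\cI L)$ are linearly independent, and they vanish on $\fs$ by \eqref{e:fiber}. So they remain independent on $\fs^\perp$. The vector $Y_\infty$ is nondegenerate in $\fs^\perp$, because $Z$ is nondegenerate and $(J^*J)^{-1}J^*$ is onto. The claim on the rank follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
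By Lemma \ref{l:W}, the pairs $(H,\Sigma)$ with $\theta\in\cK$ form a compact set on which $\Sigma>0$. By the same lemma and $\rho_\nu\ge1/\nu$, the event $\{\|e_\nu\|^2\le t\rho_\nu\}$ has probability at least $1-C/t$, uniformly on $\cK$. On this event, the minimum of \eqref{e:crit} is at most $(t+\|H\|^2)\rho_\nu$. So $(\widehat H,\widehat\Sigma)$ lies in a bounded set depending only on $t$ and $\cK$, and $\|\widehat\mu-\mu(H,\Sigma)\|\le C_t\rho_\nu^{1/2}$. Theorem \ref{t:stable} gives
\[
|r(\widehat H)-r(H)|\le C_t\rho_\nu^{1/(2m)}.
\]
The differences $r_{q+m}(H)-r_q(H)$ are bounded away from zero on $\cK$. Hence, on the same event and for large $\nu$, every tight set has at most $m$ elements, and $|\widehat r_q-r_q(\widehat H)|\le\rho_\nu^{1/(2m)}$. Letting $t\to\infty$ completes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $h$ be the given eigenvalue and $P$ its spectral projection. Among real nilpotent $m\times m$ matrices, those with a single Jordan block are dense. By perturbing $H_0$ on the range of $P$ only, and adding a small multiple of $I$ to $\Xi_0$, we find an interior point $(H_1,\Xi_1)$ of $\mathcal U$ with $\Xi_1>0$ and the following property. The range of $P$ has a basis $v_1,\dots,v_m$ with
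\[
(H_1-hI)v_q=v_{q+1}\quad(q<m),\qquad(H_1-hI)v_m=0.
\]
Let $E$ map $v_m$ to $v_1$, and let it vanish on the other $v_q$ and on $\ker P$. On the range of $P$, the characteristic polynomial of $H_1+tE$ is $(z-h)^m-t$. Hence, for small $t>0$,
\[
|r(H_1+tE)-r(H_1)|\ge t^{1/m}.
\]

Take $t=(2c)^m\nu^{-1/2}$. Let $\bbP$ and $\bbP'$ be the laws of the data under $(H_1,\Xi_1)$ and $(H_1+tE,\Xi_1)$, respectively. Put $A_\nu=\{|T_\nu-r(H_1)|\ge c\nu^{-1/(2m)}\}$. Off this event, $|T_\nu-r(H_1+tE)|\ge c\nu^{-1/(2m)}$. By Lemma \ref{l:KL}, for large $\nu$ the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(\bbP'\,|\,\bbP)\le Cc^{2m}\exp(Cc^m).
\]
For small $c$, Pinsker's inequality bounds the total variation distance by $1/2$. Then $\bbP(A_\nu)+\bbP'(A_\nu^c)\ge1/2$, which proves $(i)$. This is Le Cam's two-point argument.

In the setting of $(ii)$, $\bbP(A_\nu)\to0$ for every $c$. The entropy inequality
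\[
\bbP'(A_\nu)\log\frac1{\bbP(A_\nu)}\le\mathrm{KL}(\bbP'\,|\,\bbP)+\log2
\]
gives $\bbP'(A_\nu^c)\to1$, as required.
\end{proof}

\begin{remark}\label{r:simple}
Let $m=n$ and let $\Xi_0$ be real, so that $\Xi_1$ is real. Fix a monic polynomial $\phi$ of degree $n$ and $c'>0$ such that both $\phi$ and $\phi-c'$ have simple real zeros. In the basis $v_1,\dots,v_n$, add $hI$ to the companion matrices of $\epsilon^n\phi(z/\epsilon)$ and $\epsilon^n(\phi(z/\epsilon)-c')$. The two resulting Hurst matrices have real and simple eigenvalues, and they tend to $H_1$ as $\epsilon\to0$. They differ by $O(\epsilon^n)$, while their spectra differ by a positive multiple of $\epsilon$. Taking $\epsilon$ to be a small multiple of $\nu^{-1/(2n)}$ proves Theorem \ref{t:lower}$(i)$ within this smaller class.
\end{remark}

\subsection{Wavelet eigenvalue regression}

\begin{proof}[Proof of Proposition \ref{p:old}]
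Let $\Psi$ be the Fourier transform of the wavelet, and let $\Sigma_c=\bbE W^c(1)=\int_\bbR|\Psi(x)|^2f(x)\,dx>0$. Write $a=a(\nu)$. By operator self-similarity and the fixed scale central limit theorem (Abry and Didier (2018a), Proposition 3.1 and Theorem 3.1),
\[
(a2^j)^{-H}W^c(a2^j)(a2^j)^{-H^*}=\Sigma_c+O_P\big(\sqrt{a/\nu}\big).
\]
Eigenvalues are monotone in the order of quadratic forms. So, writing $H=hI+V$ and $\xi(t)=\lambda_2(e^{tV}\Sigma_ce^{tV^*})$, we have
\begin{equation}\label{e:bias}
\widetilde h_2=h+\frac12\sum_jw_j\log_2\xi(\log a+j\log2)+O_P\big(\sqrt{a/\nu}\big).
\end{equation}

For $(i)$, take $V=\omega V_0$ with $V_0=\left(\begin{smallmatrix}0&-2\\1/2&0\end{smallmatrix}\right)$, so that $e^{sV_0}=I\cos s+V_0\sin s$. The function $\phi(s)=\log_2\xi(s/\omega)$ is continuous and $\pi$-periodic. As $\omega\downarrow0$, $\Sigma_c$ tends to a positive multiple of $I$, so $\phi(\pi/2)-\phi(0)\to2$. Thus $\phi$ is not constant for small $\omega$.

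Let $\zeta=2^{2\ii\omega}$ and $w(z)=\sum_jw_jz^j$. Outside a countable set of $\omega$, $\zeta$ is not a root of unity and $w(\zeta^k)\ne0$ for all $k\ne0$. The $k$-th Fourier coefficient of $b(s)=\sum_jw_j\phi(s+j\omega\log2)$ is $w(\zeta^k)$ times that of $\phi$, so $b\not\equiv0$. Since $\log_2a(\nu)$ takes all large integer values, $\omega\log a(\nu)$ is dense modulo $\pi$. By \eqref{e:bias}, a subsequence of $\widetilde h_2$ converges in probability to a number other than $h$.

For $(ii)$, $V$ is nilpotent and nonzero. The matrix $e^{tV}\Sigma_ce^{tV^*}$ has constant determinant, and its trace is a polynomial of degree 2. Hence $\log\xi(t+s)-\log\xi(t)=2s/t+O(t^{-2})$ as $t\to\infty$, for fixed $s$. Now \eqref{e:bias} gives $\widetilde h_2-h=(1+o_P(1))/\log a$.
\end{proof}

\section{Auxiliary results}

\subsection{Chains of approximate symmetries}

The group $O(n)$ acts isometrically on tuples $x=(x^{(j)})_j\in\cS(n)^d$ by $O\cdot x=(Ox^{(j)}O^*)_j$. Its Lie algebra acts by $X\cdot x=([X,x^{(j)}])_j$. For a subspace $\fg\subseteq\mathfrak{so}(n)$, let $\kappa(\fg)=\max_{v\in\bbR^n}\dim\fg v$. The proof below iterates the usual slice construction for compact groups. Descending chains of stabilizers in $\mathfrak{so}(n)$ play a similar part in Singer (1960).

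\begin{lemma}\label{l:chain}
Let $\mathcal G$ be a closed subgroup of $O(n)$ with Lie algebra $\fg$. Let $x_i\to x$ in $\cS(n)^d$, and let $\fg_0=\{X\in\fg:X\cdot x=0\}$. Along a subsequence, there are $O_i\in\mathcal G$, subspaces $\fg_0\supsetneq\dots\supsetneq\fg_\ell$ with $\ell\le\kappa(\fg_0)$, and numbers $\eta_{s,i}>0$ with $\eta_{0,i}=1$ and $\eta_{s+1,i}/\eta_{s,i}\to0$, such that
\[
\|X\cdot(O_i\cdot x_i)\|\asymp\sum_{s=0}^\ell\eta_{s,i}\dist(X,\fg_s)
\]
uniformly in $i$ and $X\in\fg$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fg_0$. Let $O_i\in\mathcal G$ minimize $\|O\cdot x_i-x\|$, and put $y_i=O_i\cdot x_i-x$. Then $y_i\to0$. The first order condition and the identity $\langle X\cdot y_i,y_i\rangle=0$ give $y_i\perp\fg\cdot x$. The stabilizer $\mathcal G_0$ of $x$ in $\mathcal G$ has Lie algebra $\fg_0$, and it preserves $\fg\cdot x$ and its orthogonal complement.

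Write $X\in\fg$ as $X_0+X_1$, with $X_0\in\fg_0$ and $X_1\perp\fg_0$. If $y\perp\fg\cdot x$, then
\[
X\cdot(x+y)=X_1\cdot x+X_0\cdot y+X_1\cdot y,
\]
where the first two terms are orthogonal and $\|X_1\cdot x\|\asymp\|X_1\|$. So, uniformly over such $y$ of small enough norm,
\begin{equation}\label{e:slice}
\|X\cdot(x+y)\|\asymp\|X_1\|+\|X_0\cdot y\|.
\end{equation}

The tuples annihilated by $\fg_0$ form a $\mathcal G_0$-invariant subspace. Let $z_i$ be the component of $y_i$ orthogonal to it. If $z_i=0$ infinitely often, as is the case when $\fg_0=\{0\}$, then \eqref{e:slice} proves the lemma with $\ell=0$.

Otherwise, put $\eta_{1,i}=\|z_i\|$ and assume that $z_i/\eta_{1,i}\to z$. The tuple $z$ is not annihilated by $\fg_0$, so $\fg_1=\{X\in\fg_0:X\cdot z=0\}$ is strictly smaller than $\fg_0$. Apply the induction hypothesis to $\mathcal G_0$ and $z_i/\eta_{1,i}$, and multiply the resulting weights by $\eta_{1,i}$. We get $O_i'\in\mathcal G_0$ and a chain $\fg_1\supsetneq\dots\supsetneq\fg_\ell$ with $\ell-1\le\kappa(\fg_1)$, such that
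\[
\|X_0\cdot(O_i'\cdot y_i)\|=\|X_0\cdot(O_i'\cdot z_i)\|\asymp\sum_{s=1}^\ell\eta_{s,i}\dist(X_0,\fg_s).
\]
Relation \eqref{e:slice} with $y=O_i'\cdot y_i$ now gives the required equivalence for $O_i'O_i$.

It remains to show that $\kappa(\fg_1)<\kappa(\fg_0)$. If not, then $\fg_1v=\fg_0v$ on the dense set of $v$ where $\dim\fg_1v$ is maximal. For such $v$ and any $X\in\fg_0$, choose $X'\in\fg_1$ with $X'v=Xv$. Then
\[
v^*[z^{(j)},X]v=2v^*z^{(j)}Xv=2v^*z^{(j)}X'v=v^*[z^{(j)},X']v=0.
\]
The matrix $[z^{(j)},X]$ is symmetric, so it vanishes. This means that $\fg_1=\fg_0$, a contradiction.
\end{proof}

\subsection{Matrix power laws}

Let $T=\max\{n^2,\log\max\cA\}$. The next lemma shows that the distance between two power laws is equivalent to a seminorm in the difference of their parameters, even when that difference is not small.

\begin{lemma}\label{l:lin}
Let $(H,\Sigma)$ and $(G,S)$ range over a bounded subset of $M(n,\bbR)\times\cS(n)$. With $L=G-H$ and $F(t)=e^{tH}\Sigma e^{tH^*}$, we have, uniformly,
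\[
\|\mu(G,S)-\mu(H,\Sigma)\|\asymp\|S-\Sigma\|+\sup_{|t|\le T}\|LF(t)+F(t)L^*\|.
\]
\end{lemma}

\begin{proof}
The difference $\Delta(t)=e^{tG}Se^{tG^*}-F(t)$ satisfies
\begin{equation}\label{e:ode}
\Delta'=G\Delta+\Delta G^*+LF+FL^*,\qquad\Delta(0)=S-\Sigma.
\end{equation}
Variation of constants bounds the left-hand side of the claim by a multiple of the right-hand side. For the converse, by \eqref{e:ode} it is enough to prove that
\begin{equation}\label{e:sampling}
\sup_{|t|\le T}\big(\|\Delta(t)\|+\|\Delta'(t)\|\big)\le C\max_{a\in\cA}\|\Delta(\log a)\|.
\end{equation}

Let $\phi$ be the product of the characteristic polynomials of the maps $X\mapsto HX+XH^*$ and $X\mapsto GX+XG^*$ on $\cS(n)$. It is monic of degree $d=n(n+1)$, with bounded coefficients. Each entry of $\Delta$ solves $\phi(d/dt)y=0$. Translations act invertibly on the $d$-dimensional solution space. So, for any solution $y$, the array $y(i\log2+j\log3)$, $i,j\in\bbZ$, satisfies a two-sided linear recurrence of order $d$ in each index. If $y$ vanishes on $\log\cA$, then by (W2) it vanishes on the dense set $\bbZ\log2+\bbZ\log3$, and $y=0$.

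The linear map from the initial data of $y$ to $(y(\log a))_{a\in\cA}$ is therefore injective, for every monic $\phi$ of degree $d$. It depends continuously on $\phi$, so it is uniformly bounded below when the coefficients are bounded. This gives \eqref{e:sampling}.
\end{proof}

\begin{remark}\label{r:scales}
Apart from $1\in\cA$, condition (W2) is used only for \eqref{e:sampling}. Suppose it is known that $\|H\|<R$, and minimize \eqref{e:crit} over $\|G\|\le R$. The zeros of $\phi$ then have modulus at most $2R$. By Tijdeman (1971), a nonzero solution $y$ has at most $3(d-1)+8R\varrho$ zeros in a disc of radius $\varrho$. So the proofs apply, within this ball, to $\cA=\{1,\dots,a_0\}$ for any $a_0>3n(n+1)+4R\log a_0$.
\end{remark}

\subsection{Spectral estimates}

If $H$ ranges over a compact set on which $r(H)\in(0,1)^n$, there is $\beta\in(0,1)$ with $|2r_q(H)-1|<\beta$ throughout. By Cauchy's formula for the matrix exponential, uniformly on this set,
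\begin{equation}\label{e:beta}
\|t^{H-I/2}\|^2\le C\max\{t,1/t\}^\beta,\qquad t>0.
\end{equation}
We write $\widetilde f(x)=\sum_{l\in\bbZ}f(x+2\pi l)$ for $0<|x|\le\pi$.

\begin{lemma}\label{l:W}
The matrix $\Sigma$ is positive definite and depends continuously on $\theta\in\Theta$. On compact subsets of $\Theta$, $\bbE\|W-\bbE W\|^2\le C/\nu$. For each $\theta\in\Theta$, \eqref{e:Z} holds with a nondegenerate limit.
\end{lemma}

\begin{proof}
Let $\widehat\psi(x)=\sum_l\psi_le^{\ii lx}$. By \eqref{e:cov}, the Gaussian sequence $(D(a,k))_{a\in\cA}$, $k\in\bbZ$, is stationary, with
\[
\bbE D(a,k)D(a',0)^*=\int_{-\pi}^\pi e^{\ii kx}\,\widehat\psi(ax)\overline{\widehat\psi(a'x)}\,\widetilde f(x)\,dx.
\]
By \eqref{e:beta}, $\|\widetilde f(x)\|\le C|x|^{-2-\beta}$, while $|\widehat\psi(x)|\le Cx^2$ by (W1). The integrands are thus bounded, uniformly on compact sets. Dominated convergence gives the continuity of $\Sigma$. By Parseval's identity, the covariances are square summable with a uniform bound. The second moment estimate then follows from the Isserlis formula.

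Next, $\widetilde f(x)>0$ for $0<|x|\le\pi$. Indeed, suppose that $v^*\widetilde f(x)v=0$ for some $v\in\bbC^n$. Then each of the exponential polynomials $t\mapsto v^*f(\pm e^t)v$ has at least a constant times $e^u$ zeros in $[0,u]$, for large $u$. By Jensen's formula, a nonzero exponential polynomial has only $O(u)$ such zeros. So $v^*fv\equiv0$, and \eqref{e:cov} and properness give $v=0$. In particular, $\Sigma>0$.

Take $Q_a\in\cS(n)$ for $a\in\cA$, and let $Q(x)=\sum_a|\widehat\psi(ax)|^2Q_a$. The central limit theorem holds for a square integrable function of Hermite rank at least 2 of a stationary Gaussian vector sequence with square summable covariances (Arcones (1994), Theorem 4). So $\sqrt\nu\sum_a\tr\big(Q_a(W(a)-\bbE W(a))\big)$ is asymptotically normal. By the Isserlis and Parseval formulas, its limiting variance is
\[
4\pi\int_{-\pi}^\pi\big\|\widetilde f(x)^{1/2}Q(x)\widetilde f(x)^{1/2}\big\|^2dx.
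\]
The trigonometric polynomials $|\widehat\psi(ax)|^2$ have the distinct degrees $ap$, so this variance vanishes only if all $Q_a$ do. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{lemma}\label{l:KL}
Let $(H_1,\Xi)\in\Theta$ with $\Xi>0$, and let $P$ be the spectral projection of $H_1$ for a real eigenvalue $h$. There are $\epsilon_0,C>0$ with the following property. If $H$ and $H'$ belong to $\{H_1+E:E=PEP,\ \|E\|\le\epsilon_0\}$ and $\zeta=C\sqrt\nu\,\|H'-H\|$, then
\[
\mathrm{KL}\big(\bbP_{(H',\Xi)}\,|\,\bbP_{(H,\Xi)}\big)\le\zeta^2e^{2\zeta}.
\]
\end{lemma}

\begin{proof}
Fix $\beta$ such that \eqref{e:beta} holds near $H_1$, and fix $\epsilon>0$ with $\beta+2\epsilon<1$. Put $L=H'-H$ and $G=H+sL$, $0\le s\le1$. Below, $f$ is the function \eqref{e:f} for $(G,\Xi)$, a dot denotes $\partial/\partial s$, and all bounds are uniform in $s$.

Since $B_H(0)=0$, the data are equivalent to their increments. These have the covariance matrix
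\[
\Gamma_s=\mathsf T(\varphi):=\frac1{2\pi}\int_{-\pi}^\pi\mathbf e(x)\varphi(x)\mathbf e(x)^*dx,\qquad\varphi(x)=2\pi|e^{\ii x}-1|^2\widetilde f(x),
\]
where $\mathbf e(x)$ is the $n\nu\times n$ matrix with blocks $e^{\ii kx}I$, $1\le k\le\nu$.

Let $g(x)=|x|\,|x|^{-G}|x|^{-G^*}$. Since $\Xi>0$, we have $f(y)\asymp y^{-2}g(y)$. By \eqref{e:beta},
\[
g(y)\le C\max\{|y/x|,|x/y|\}^\beta g(x).
\]
Also, $\partial_se^{tG}=e^{tG}\int_0^te^{-uG}Le^{uG}du$. If $\epsilon_0$ is small, the eigenvalues of $G$ on the range of $P$ lie within $\epsilon/4$ of $h$. As $L=PLP$, the integral is then at most $C\|L\|e^{\epsilon|t|}$ in norm. Using $\Xi>0$ again, we obtain $\pm\dot f(y)\le C\|L\|\max\{|y|,1/|y|\}^\epsilon f(y)$. Summing these bounds over $y\in x+2\pi\bbZ$ gives $\varphi\asymp g$ and, for $0<|x|,|y|\le\pi$,
\begin{equation}\label{e:phi}
\pm\dot\varphi(x)\le C\|L\|\,|x|^{-\epsilon}\varphi(x),\qquad\tr\big(\varphi(x)\varphi(y)^{-1}\big)\le C\big(|x|^{-\beta}+|y|^{-\beta}\big).
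\end{equation}

The columns of $U(x)=\varphi(x)^{1/2}\mathbf e(x)^*\Gamma_s^{-1/2}$ are orthonormal in $L^2(dx/2\pi;\bbC^n)$, and
\[
\Gamma_s^{-1/2}\dot\Gamma_s\Gamma_s^{-1/2}=\frac1{2\pi}\int_{-\pi}^\pi U^*\varphi^{-1/2}\dot\varphi\,\varphi^{-1/2}U\,dx.
\]
Bessel's inequality and \eqref{e:phi} give
\begin{equation}\label{e:bessel}
\|\Gamma_s^{-1/2}\dot\Gamma_s\Gamma_s^{-1/2}\|^2\le C\|L\|^2\int_{-\pi}^\pi|x|^{-2\epsilon}\|U(x)\|^2dx.
\end{equation}
The block matrix $\left(\begin{smallmatrix}\mathsf T(\varphi)&I\\I&\mathsf T(\varphi^{-1})\end{smallmatrix}\right)$ is positive semidefinite, so $\Gamma_s^{-1}\le\mathsf T(\varphi^{-1})$. Therefore
\[
\|U(x)\|^2\le\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_{k=1}^\nu e^{\ii k(x-y)}\Big|^2\tr\big(\varphi(x)\varphi(y)^{-1}\big)\,dy.
\]
The kernel integrates to $2\pi\nu$ in either variable, and $|x|^{-2\epsilon}|y|^{-\beta}\le|x|^{-\beta-2\epsilon}+|y|^{-\beta-2\epsilon}$. By \eqref{e:phi}, the right-hand side of \eqref{e:bessel} is thus at most $C\nu\|L\|^2$. In other words, $\|\Gamma_s^{-1/2}\dot\Gamma_s\Gamma_s^{-1/2}\|\le\zeta$ for a suitable $C$.

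It follows that $\Gamma_s\le e^\zeta\Gamma_{s'}$ for all $s,s'\in[0,1]$. Integrating in $s$, we get $\|\Gamma_0^{-1/2}(\Gamma_1-\Gamma_0)\Gamma_1^{-1/2}\|\le\zeta e^\zeta$. Half the square of this norm is the sum of the two Kullback--Leibler divergences between $\mathcal N(0,\Gamma_0)$ and $\mathcal N(0,\Gamma_1)$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Abry, P., Boniece, B.\,C., Didier, G.\ and Wendt, H.\ (2023), Wavelet eigenvalue regression in high dimensions, \emph{Statistical Inference for Stochastic Processes} 26. arXiv:2108.03770.
\item Abry, P., Boniece, B.\,C., Didier, G.\ and Wendt, H.\ (2024), On high-dimensional wavelet eigenanalysis, \emph{Annals of Applied Probability} 34, 5287--5350.
\item Abry, P.\ and Didier, G.\ (2018a), Wavelet estimation for operator fractional Brownian motion, \emph{Bernoulli} 24, 895--928.
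\item Abry, P.\ and Didier, G.\ (2018b), Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion, \emph{Journal of Multivariate Analysis} 168. We refer to the version arXiv:1708.03359 of August 2017.
\item Abry, P., Didier, G.\ and Li, H.\ (2019), Two-step wavelet-based estimation for mixed Gaussian fractional processes, \emph{Statistical Inference for Stochastic Processes} 22. arXiv:1607.05167.
\item Arcones, M.\,A.\ (1994), Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Annals of Probability} 22, 2242--2274.
\item Bhatia, R.\ (1997), \emph{Matrix Analysis}, Springer.
\item Bochnak, J., Coste, M.\ and Roy, M.-F.\ (1998), \emph{Real Algebraic Geometry}, Springer.
\item Coeurjolly, J.-F.\ (2001), Estimating the parameters of a fractional Brownian motion by discrete variations of its sample paths, \emph{Statistical Inference for Stochastic Processes} 4, 199--227.
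\item Didier, G.\ and Pipiras, V.\ (2011), Integral representations and properties of operator fractional Brownian motions, \emph{Bernoulli} 17, 1--33.
\item Didier, G.\ and Pipiras, V.\ (2012), Exponents, symmetry groups and classification of operator fractional Brownian motions, \emph{Journal of Theoretical Probability} 25, 353--395.
\item Frecon, J., Didier, G., Pustelnik, N.\ and Abry, P.\ (2016), Non-linear wavelet regression and branch \& bound optimization for the full identification of bivariate operator fractional Brownian motion, \emph{IEEE Transactions on Signal Processing} 64. arXiv:1608.07839.
\item Heinrich, P.\ and Kahn, J.\ (2018), Strong identifiability and optimal minimax rates for finite mixture estimation, \emph{Annals of Statistics} 46, 2844--2870.
\item Hosoya, Y.\ (1997), A limit theory for long-range dependence and statistical inference on related models, \emph{Annals of Statistics} 25, 105--137.
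\item Istas, J.\ and Lang, G.\ (1997), Quadratic variations and estimation of the local H\"older index of a Gaussian process, \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 33, 407--436.
\item Lucas, C.-G., Didier, G., Wendt, H.\ and Abry, P.\ (2024), Multivariate selfsimilarity: multiscale eigen-structures for selfsimilarity parameter estimation, \emph{IEEE Transactions on Signal Processing} 72. arXiv:2311.03247.
\item Singer, I.\,M.\ (1960), Infinitesimally homogeneous spaces, \emph{Communications on Pure and Applied Mathematics} 13, 685--697.
\item Tijdeman, R.\ (1971), On the number of zeros of general exponential polynomials, \emph{Indagationes Mathematicae} 33, 1--7.
\item Tsai, H., Rachinger, H.\ and Chan, K.-S.\ (2018), Inference of bivariate long-memory aggregate time series, \emph{Statistica Sinica} 28, 399--421.
\end{list}

\end{document}
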